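\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}[lemma]{Question}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Kh}{\mathit{Kh}}
\newcommand{\X}{\mathcal{X}_{\mathit{Kh}}}
\newcommand{\Hook}{\mathsf{H}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator*{\holim}{holim}

\begin{document}

\title{Morava $K$-theory and the Khovanov Homotopy Type}
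\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lipshitz and Sarkar refined Khovanov homology to a spectrum, and the resulting operation $\Sq^2$ separates some knots with the same Khovanov homology. We show that the spectrum separates knots at every chromatic height. For each odd prime and each $n\geq 1$, we construct knots whose Khovanov spectra have different Morava $K$-theory $K(n)$, although they have the same integral homology and the same Steenrod operations at all primes, and agree over any prescribed Postnikov truncation of the sphere.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Khovanov homology refines the Jones polynomial of a link $L$ to a bigraded abelian group $\Kh^{i,j}(L)$ \cite{Kho}. Lipshitz and Sarkar refined it further, to finite spectra $\X^j(L)$ with cohomology $\Kh^{*,j}(L)$ \cite{LS-space}; see also \cite{HKK,LLS-product}. In \cite{LS-square} they computed the resulting operation $\Sq^2$, and asked whether the spectra separate links that the homology does not. Seed's calculations \cite{Seed} showed that they do, and He \cite{He} has found a knot that is separated from its mirror in this way.

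Individual Khovanov spectra are known to have structure beyond $\Sq^1$ and $\Sq^2$ \cite{LLS-product,LOS}. However, in every case we know of where the spectra separate two links with the same homology, these two operations already do so. This leaves open whether, as a means of telling knots apart, the homotopy type is stronger than homology with its Steenrod operations. We show that it is, and that every chromatic height contributes.

Let $K(n)$ denote the $n$th Morava $K$-theory at a prime $p$, and let $\tau_{\leq m}\Sph$ denote the $m$th Postnikov truncation of the sphere spectrum.

\begin{theorem}\label{thm:main}
Fix an odd prime $p$ and integers $n\geq1$, $m\geq 0$ and $r\geq 2$. Let $E$ be a ring spectrum with $\frac12\in\pi_0E$ and $K(n)_*E=0$. Then there are knots $K_1,\dots,K_r$ with the following properties.
\begin{enumerate}
\item Their bigraded integral Khovanov homologies are isomorphic. For every prime $\ell$, including $2$, their mod $\ell$ Khovanov homologies are isomorphic as modules over the Steenrod algebra.
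\item For every $j$, the spectra $\tau_{\leq m}\Sph\wedge\X^j(K_i)$ are all equivalent, and so are the spectra $E\wedge\X^j(K_i)$.
\item The $r$ numbers $\sum_j\dim K(n)_*\X^j(K_i)$ are distinct.
\end{enumerate}
\end{theorem}

For example, $E$ can be $KO[\frac12]$ if $n\geq2$, or $\mathit{tmf}[\frac12]$ if $n\geq 3$, or any finite product of odd-primary Morava $K$-theories other than $K(n)$. Khovanov $K$-theory is proposed as an invariant in \cite{LS-square}, where it is found to carry no new information for prime links up to $11$ crossings. The complex $K$-theory of a finite spectrum determines the dimension of its $K(1)$-homology, so the case $n=1$ gives:

\begin{corollary}
There are knots with the same integral Khovanov homology and the same Steenrod operations at all primes, but with different Khovanov $K$-theory groups.
\end{corollary}

The difficulty is to change a deep attaching map while keeping the homology fixed in every grading. We do this using the \emph{slope} of a four-ended tangle $T$, which depends on a choice of coefficients. Section~\ref{sec:knots} defines it and describes two ways to close $T$ to a knot. The two closures have the same homology, with given coefficients, if the slope is at most $-2$. They have different homology if $T$ behaves like the trivial tangle of slope $0$. Both facts come down to calculations for four Montesinos knots, made in Section~\ref{sec:montesinos}. The main work is in Section~\ref{sec:tangle}, where we build a tangle which is of the first kind for ordinary homology and of the second kind for $K(n)$. We encode a $v_n$-self map as a Boolean formula, and the formula as a network of twisted bands hooked through one another. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. The knots it produces are very large.

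Several ingredients have precursors. The slope is a spectral analogue of the slope underlying the invariant $\vartheta$ of Lewark and Zibrowius \cite{LZ}. Keeping an invariant fixed by moving twists from one site to another goes back to Kanenobu \cite{Kan} and, for Khovanov homology, to Watson \cite{Wat}. The maps that undo our hooks are related to Hogancamp's periodicity maps \cite{Hog}, whose spectral versions were studied by Stoffregen and Willis \cite{SW}.

\section{The knots}\label{sec:knots}

\subsection{The Khovanov setup}

Lawson, Lipshitz and Sarkar assign to a tangle diagram $T$ in a disk a graded module over a spectral arc algebra \cite{LLS-tangles,LLS-functor}. We denote this module by $T$ as well. Our maps go in the direction of the Khovanov differential. Thus a link $L$ is a graded spectrum $\bigvee_jL^j$ with $H_{-i}(L^j)=\Kh^{i,j}(L)$, and $L^j$ is $\X^{-j}$ of the mirror of $L$. The labels $1$ and $x$ on a circle have degrees $1$ and $-1$. ``Degree'' means quantum degree, $q$ shifts it up by one, and $\Map$ is the spectrum of degree-preserving maps. We use the following results of \cite{LLS-product,LLS-tangles,LLS-functor}, which hold up to overall grading shifts.

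\begin{enumerate}[label=(K-\arabic*),ref=K-\arabic*]
\item The module of a tangle is invariant under Reidemeister moves. A diagram with a chosen crossing is the fiber of the saddle map from its $0$-resolution to its $1$-resolution.
\item Planar gluing of diagrams is induced by functors on modules which are exact in each variable.
\item\label{K:dual} The module of a tangle $S$ is dual to that of its mirror $\overline S$. So the graded spectrum of maps $S\to T$ is the link $\overline S\cup T$, and the graded spectrum of maps $T\to S$ is the Spanier--Whitehead dual of this link, naturally in $T$.
\item\label{K:red} A based link is a two-ended tangle, hence a module over $\mathcal A=\Sph[x]/x^2$. The reduced spectrum $\wt L$ is an exact functor of this module, there is a cofiber sequence $q^{-1}\wt L\to L\to q\wt L$, and reduction takes connected sums to smash products.
\end{enumerate}

\subsection{Cut maps and slopes}

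Let $I$ be the tangle made of two vertical arcs, $R_0$ the tangle made of two horizontal arcs, and $R_1$ the crossing whose $0$-resolution is $I$. Write $S+T$ for horizontal and $S*T$ for vertical juxtaposition. Let $R_s$ be the rational tangle with fraction $s$, so that $R_s+R_1=R_{s+1}$ and $R_{1/s}*R_1=R_{1/(s+1)}$. For $s\in\Z$ we picture $R_s$ as the edge of a horizontal band with $s$ half twists, and $I$ as that band cut in two. The closure $N(T)$ joins the two upper ends of $T$ and joins the two lower ends. It is based on the upper closing arc.

A tangle $T$ is \emph{cap-trivial} if $N(T+I)$ is the unknot. Then $T+I$ is isotopic to $I$, and a saddle between the right-hand ends of $T$ gives the \emph{cut map} $c\colon T\to T+I\simeq I$. We grade $T$ so that $c$ preserves both gradings. By (\ref{K:dual}), $\Map(T,I)\simeq\Sph$ is the top degree of an unknot. The map $c$ generates it, being the unit of the adjunction between caps and cups. Resolving the last crossing of $R_s=R_{s-1}+R_1$ gives a cofiber sequence
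\begin{equation}\label{eq:twist}
\Sigma^{-1}q^2R_{s-1}\longrightarrow R_s\stackrel{c}{\longrightarrow} I\qquad(s\in\Z).
\end{equation}

Suppose that cut maps take a closed diagram $L$ to an unlink. We then place the generator $x\otimes\dots\otimes x$ of the unlink in bidegree $(0,0)$, and call the resulting map $L^0\to\Sph$ the \emph{bottom map}. We say that $L$ is \emph{sharp} if it vanishes in negative degrees and its bottom map is an equivalence.

\begin{lemma}\label{lem:sharp}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item The link $N(R_s)$ is sharp for $s\geq2$. Also $N(R_1)^0\simeq 0$ and $N(R_{-3})^0\simeq\Sph$.
\item Let $L$ be a sharp diagram with several disjoint disks containing $I$. Replacing each of these by $R_s$ gives a sharp diagram, provided $s$ is large.
\end{enumerate}
\end{lemma}

\begin{proof}
The cut map on $N(R_0)$ merges two circles. By \eqref{eq:twist}, $N(R_1)$ therefore lies in degrees $2$ and $4$, and $N(R_{-1})$ lies in degrees $-4$ and $-2$. Part (a) follows by applying \eqref{eq:twist} repeatedly in both directions.

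For (b), $R_s$ is filtered by the modules $(\Sigma^{-1}q^2)^iI$ for $0\leq i<s$, and $(\Sigma^{-1}q^2)^sR_0$. So the fiber of the cut map to $L$ is built from copies of $L$ shifted up by at least $2$, and from links in a fixed finite list shifted up by at least $2s$.
\end{proof}

\begin{definition}
Let $T$ be cap-trivial, let $a$ be even, and let $Z$ be a spectrum with a map $\iota\colon\Sph\to Z$. (For a ring spectrum, $\iota$ is the unit.) We say $T$ has \emph{slope at most $a$ over $Z$} if $c\wedge\iota\colon T\to I\wedge Z$ lifts to $R_a\wedge Z$.
\end{definition}

Cut maps are natural, so $e\colon T\to R_a\wedge Z$ is such a lift exactly when $e+I\colon I\to I\wedge Z$ is $\iota$. Hence lifts can be added. If $T$ and $T'$ have slopes at most $a$ and $a'$ over a ring spectrum, then $T+T'$ has slope at most $a+a'$ over it.

By \eqref{eq:twist} and (\ref{K:dual}),
\begin{equation}\label{eq:fiber}
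\fib\bigl(\Map(T,R_a)\to\Map(T,I)\bigr)\simeq\Sigma^{-1}N(\overline T+R_{a-1})^0.
\end{equation}
For $T=R_0$ and $a=2$ this vanishes, so the cut map of $R_0$ lifts to a map $u\colon R_0\to R_2$. We write $u$ also for the maps $R_s\to R_{s+2k}$ made from it. In particular, a tangle of slope at most $a$ has slope at most $a+2$.

Let $o_s(T)\colon N(T+R_s)^0\to\Sph$ be the bottom map.

\begin{lemma}\label{lem:obstruction}
The tangle $T$ has slope at most $a$ over $Z$ if and only if $\iota\circ o_{1-a}(T)=0$.
\end{lemma}

\begin{proof}
The obstruction to lifting is the composite $T\to I\to q^2R_{a-1}\wedge Z$. Under (\ref{K:dual}), the map $c$ corresponds to projection onto the bottom generator of $N(T+I)$. The connecting map $I\to q^2R_{a-1}$ is a generator, so it corresponds to $\pm c\colon R_{1-a}\to I$. The obstruction therefore corresponds to $\pm\iota\circ o_{1-a}(T)$.
\end{proof}

\begin{lemma}\label{lem:onto}
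Let $e\colon T\to R_0[\frac12]$ lift the cut map, and let $p$ be odd. If the cut map $\wt N(T)\to\wt N(T+I)$ is onto in $K(n)$-homology, then so is $e\colon\wt N(T+Q)\to\wt N(Q)[\frac12]$, for every tangle $Q$.
\end{lemma}

\begin{proof}
The saddle $N(T)\#N(Q)\to N(T+Q)$ gives a product $\wt N(T)\wedge\wt N(Q)\to\wt N(T+Q)$, natural in $T$. Choose a homogeneous class $z\in K(n)_*\wt N(T)$ with $c(z)=1$. Then $e(z)$ is the generator of $\wt N(R_0)$ that labels the unbased circle by $1$. This generator acts as the identity, so $e(z\cdot y)=y$ for all $y\in K(n)_*\wt N(Q)$.
\end{proof}

\subsection{Two closures}\label{subsec:closures}

For positive integers $a$ and $b$, put
\[
L_{a,b}(T)=N\Bigl(T+\bigl((R_{-1/3}+R_{1/a})*R_{1/3}\bigr)+\bigl((R_{1/3}+R_{1/b})*R_{-1/3}\bigr)+R_1\Bigr).
\]
The $0$-resolution of a crossing in $R_{1/a}$ lowers $a$ by one. The $1$-resolution turns the whole bracket into $R_{-1/3}*R_{1/3}=I$. The same holds for $b$. So there are maps
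\begin{equation}\label{eq:pi}
\pi\colon L_{3,1}(T)\to L_{1,1}(T),\qquad \pi'\colon L_{1,3}(T)\to L_{1,1}(T),
\end{equation}
natural in the module $T$. The two brackets in $L_{1,1}$ are $R_{2/9}$ and $R_{-4/9}$. Since $2\cdot(-4)\equiv1\pmod 9$, capping off either one gives the same knot $6_1$, with the same chirality. Hence the fibers of $\pi$ and $\pi'$ are each an extension of two shifted copies of $N(T+I)\#6_1$, naturally in $T$.

The knots of Theorem~\ref{thm:main} will be mirrors of connected sums of $L_{3,1}(T)$ and $L_{1,3}(T)$, for the following tangle $T$. Section~\ref{sec:tangle} is given over to its construction.

\begin{theorem}\label{thm:tangle}
Let $p$, $n$, $m$ and $E$ be as in Theorem~\ref{thm:main}. There is a cap-trivial tangle $T$ such that $N(T)$ has two components and the following hold.
\begin{enumerate}[label=(\alph*)]
\item The tangle $T$ has slope at most $-2$ over $E$ and over $\tau_{\leq m}\Sph$. It also has slope at most $-2$ over a spectrum $Z$ such that, for every prime $\ell$, the map $\iota_*\colon\F_\ell\to H_*(Z;\F_\ell)$ is a split injection of comodules over the dual Steenrod algebra.
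\item The cut map has a lift $e\colon T\to R_0[\frac12]$ which induces a surjection $K(n)_*\wt N(T+Q)\to K(n)_*\wt N(Q)$ for every tangle $Q$.
\end{enumerate}
\end{theorem}

\section{Where the tangle comes from}\label{sec:tangle}

Let $\Lambda$ be either $H\Z$ or $\Sph[\frac12]$. What we use about $\Lambda$ is that it is a connective commutative ring spectrum with $\pi_1\Lambda=\pi_2\Lambda=0$. In Subsections~\ref{subsec:hook} and~\ref{subsec:bounds} all modules are smashed with $\Lambda$, and we leave this out of the notation. The tangles themselves do not depend on $\Lambda$.

\subsection{The hook}\label{subsec:hook}

\begin{lemma}\label{lem:small}
Consider the following cut maps on $\pi_0$, in the top degree of the target unlink.
\begin{enumerate}[label=(\alph*)]
\item Let $L$ be the union of $N(R_2)$ and a circle around its band. The cut map from $L$ to the two-component unlink is surjective.
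\item Let $U$ be an unlink with at most two components, possibly empty. The cut map $N(R_4)\amalg U\to N(I)\amalg U$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), $L$ is the torus link $T_{3,-3}$ and the fiber of the cut map is $q^{-1}T_{2,-4}$. In the usual gradings, the unlink lies in homological grading $-4$ and degrees $-13,-11,-9$. The only homology of the fiber in degree $-9$ is a $\Z/2$ in homological grading $-2$. So, once the unlink is moved to dimension $0$, the fiber has homology only in dimension $-2$. As $\pi_1\Lambda=0$, its $\pi_{-1}$ vanishes.

In (b), the fiber of $N(R_4)\to N(I)$ is a trefoil, with homology $\Z$ in bidegrees $(1,2)$, $(2,6)$, $(4,8)$, $(4,10)$ and $\Z/2$ in bidegree $(2,4)$. The top degree of $N(I)$ is $2$, and $U$ brings in at most the degrees $4$ and $6$. So the relevant homology is in dimensions $-1$ and $-2$, and $\pi_0$ vanishes.
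\end{proof}

\begin{remark}\label{rem:two}
Part (a) is false over $\Sph$. The obstruction is the nonzero $\Sq^2$ on the link L6n1 in \cite[Table 1]{LS-square}; compare \cite{SW}. This is why $p$ is odd in Theorem~\ref{thm:main}.
\end{remark}

Fix an integer $w>0$. We define some tangles with two ends on the left, two on the right and four on top. Start with the band $R_0$. Hang two arcs from the top, $\ell_1$ on the left and $\ell_2$ on the right, each passing once around the band. Their two outer legs cross over the band, and their two inner legs cross under it. Above the band, insert $w$ full twists in the four legs. The result is the \emph{hook} $\Hook$. Above the twists, the two inner legs form a copy of $I$. Let $\Hook(X)$ be the result of replacing it by a tangle $X$.

Let $Y\boxtimes X$ be the unhooked version: the band is replaced by $Y$, the arcs stay above it, and $X$ is inserted in the inner legs. Let $Y\bowtie X$ be obtained from $Y\boxtimes X$ by joining the bottom of $\ell_1$ to the upper strand of the band, to the left of $Y$, by a band $R_{2w}$. We call this band the \emph{connector}. We choose the sense of the full twists in $\Hook$ so that undoing them, by rotating the two arcs, would turn an untwisted connector into $R_{2w}$.

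All of these have cut maps to $I\boxtimes I$ when $X$ and $Y$ are cap-trivial. For $\Hook$ we cut the band at its right end and retract it. For the others we cut $X$, $Y$ and the connector, if there is one. In each case the cut map is the top generator of an unlink under (\ref{K:dual}), and we use it to fix the gradings.

Let $\mathcal S$ be the poset $0\leftarrow\frac12\to1$, whose realization is $[0,1]$. Using $c$ and $u$, define two $\mathcal S$-diagrams over $I\boxtimes I$:
\begin{align*}
\Hook^+&=\bigl(R_0\boxtimes I\longleftarrow R_0\boxtimes R_1\longrightarrow R_4\boxtimes R_1\bigr),\\
\Hook^-&=\bigl(R_0\bowtie I\longleftarrow R_0\bowtie R_{-1}\longrightarrow R_4\bowtie R_{-1}\bigr).
\end{align*}
In both, the arcs are joined unless the index is $0$, and the band gains four half twists when the index is $1$.

\begin{proposition}\label{prop:hook}
There are maps $\hocolim\Hook^-\to\Hook\to\hocolim\Hook^+$ which commute up to homotopy with the cut maps.
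\end{proposition}

\begin{proof}
We begin with the second map. Let $J$ be a band with a single arc passing around it, in either sense. By (\ref{K:dual}), the map
\[
\Map(J,R_2\amalg\text{arc})\to\Map(J,I\amalg\text{arc})
\]
is the one in Lemma~\ref{lem:small}(a). So the cut map of $J$ lifts to $R_2\amalg\text{arc}$. Gluing two such lifts gives maps $e(X)\colon\Hook(X)\to R_4\boxtimes X$ for $X=I$ and $X=R_0$. They commute with the saddle $I\to R_0$, and they become equivalences when the band is capped on the right.

Joining the inner legs frees the arcs from the band, so $\Hook(R_0)\simeq R_0\boxtimes R_0$. By Lemma~\ref{lem:small}(b), $e(R_0)$ is a unit multiple of $u\boxtimes\mathrm{id}$. Therefore the composite
\[
\Hook\xrightarrow{e(I)}R_4\boxtimes I\longrightarrow\cone(u)\boxtimes q^2R_0
\]
is null. Here $q^2R_0$ is the cone of $c\colon R_1\to I$, so the fiber of the second arrow is $\hocolim\Hook^+$. A lift of $e(I)$ to this fiber is the required map.

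For the first map, we identify the links $\overline{R_s\bowtie X}\cup\Hook$. The twists in the connector cancel those in the hook. The left leg of $\ell_1$ is joined directly to the upper left end of the band, and its right leg is joined, through $\overline X$, to the upper right end. A Reidemeister I move now turns $\ell_1$ into a full twist $R_2$ of the band.

If $X=I$ and $s=0$, this gives the link of Lemma~\ref{lem:small}(a), with $\ell_2$ as the circle. If $X=R_{-1}$, slide the new full twist to the right of $\ell_2$. A Reidemeister II move cancels $\overline X=R_1$ against the crossing of the left leg of $\ell_2$ with the upper strand. A Reidemeister I move then turns $\ell_2$ into a second full twist $R_2$, so the link is $N(R_{4-s})$. In each case, composition with the cut map of $\Hook$ is given by cutting the band.

Thus the cut map of $R_0\bowtie I$ lifts to $\Hook$ by Lemma~\ref{lem:small}(a). The cut map of $R_4\bowtie R_{-1}$ lifts because the merge $N(R_0)\to N(I)$ is onto. The two lifts agree on $R_0\bowtie R_{-1}$ by Lemma~\ref{lem:small}(b), so they define a map $\hocolim\Hook^-\to\Hook$. Its composite with the cut map is correct on both ends of $\Hook^-$. The remaining ambiguity lies in $\pi_1\Map(R_0\bowtie R_{-1},I\boxtimes I)=\pi_1\Lambda=0$.
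\end{proof}

\subsection{A Boolean formula for a map of spectra}\label{subsec:formula}

Fix a map $\alpha\colon\Phi\to\Sph$ of finite spectra. For some $d\geq 2$, a suspension of $\Sph\to\cone(\alpha)$ is represented by the inclusion of $\partial[0,1]^d$ in a finite simplicial complex $\Delta$. After subdividing, $\Delta$ is a flag complex and each proper face of the cube is a full subcomplex. Put $\Delta_F=F$ for a proper face $F$, and $\Delta_F=\Delta$ when $F$ is the whole cube. Then
\begin{equation}\label{eq:alpha}
\holim_F\Sigma^\infty_+\Delta_F\longrightarrow\holim_F\Sph\simeq\Sph
\end{equation}
is equivalent to $\alpha$. Indeed, the fiber of $\Sigma^\infty_+\Delta_F\to\Sph$ vanishes for proper faces, so the cone of \eqref{eq:alpha} is $\Sigma^{1-d}\Sigma^\infty\Delta$, and $\Sph$ maps to it by the class of $\partial[0,1]^d$.

Say that two distinct vertices of $\Delta$ \emph{conflict} if they are not adjacent, and that a vertex and a facet of the cube conflict if the vertex is not in the facet. Take a letter $z_{v,v'}$ for each ordered conflicting pair, and call $z_{v,v'}$ and $z_{v',v}$ \emph{opposed}. Take one more letter $y_f$ for each facet $f$. For a vertex or facet $v$, let $C_v=\bigwedge_{v'}z_{v,v'}$. Define
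\[
\varphi=\Bigl(\bigvee_{\text{vertices }v}C_v\Bigr)\wedge\bigwedge_{\text{facets }f}(y_f\vee C_f).
\]
Each letter occurs once. Insert parentheses to make $\varphi$ a rooted binary tree whose leaves are the letters. Call its other nodes \emph{gates}, and set $\theta(g)=1$ for a $\vee$-gate and $\theta(g)=2$ for a $\wedge$-gate. The root is a $\wedge$-gate. Let $\mathcal N$ be the set of nodes other than the root.

Let $P\subset[0,1]^{\mathcal N}$ consist of the points $t$ satisfying the following, where the root is given the coordinate $1$.
\begin{enumerate}[label=(P-\arabic*),ref=P-\arabic*]
\item\label{P:gate} If $g$ is a gate and $t_g\neq0$, then at least $\theta(g)$ children of $g$ have coordinate $1$.
\item\label{P:opp} Of any two opposed letters, at least one has coordinate $0$.
\end{enumerate}
Let $P_F\subset P$ be the subset where $t_{y_f}=0$ for all facets $f\supseteq F$. These are cubical subcomplexes. We identify them with the corresponding upward-closed subsets of $\mathcal S^{\mathcal N}$.

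\begin{lemma}\label{lem:formula}
The diagrams $F\mapsto P_F$ and $F\mapsto\Delta_F$ are homotopy equivalent.
\end{lemma}

\begin{proof}
By (\ref{P:gate}), the subcomplexes $\{t_{C_v}=1\}$, for vertices $v$, cover $P_F$. Consider their intersection over a nonempty set $\sigma$ of vertices. On it, all nodes of $C_v$ have coordinate $1$ when $v\in\sigma$, and also when $v$ is a facet containing $F$. By (\ref{P:opp}), it is nonempty exactly when $\sigma$ is a simplex of $\Delta_F$.

In that case we contract it by moving one coordinate at a time. Fix $v_0\in\sigma$, and raise the coordinates of the ancestors of $C_{v_0}$ to $1$, children before parents. Then lower to $0$, parents before children, all other coordinates in $\bigvee_vC_v$ outside the $C_v$ with $v\in\sigma$. Finally, for each facet $f$ not containing $F$, raise $t_{y_f}$ to $1$ and then lower the coordinates in $C_f$ to $0$, parents first. Each move preserves (\ref{P:gate}) and (\ref{P:opp}), and all remaining coordinates are forced. The lemma follows from the nerve theorem, which is natural in $F$.
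\end{proof}

For $1\leq i\leq d$, let $y_i$ and $y_i'$ be the letters of the two facets perpendicular to the $i$th axis. Write $\mathbf 1_A$ for the diagram that is $\Sph$ on an upward-closed set $A$ and $0$ elsewhere. Define
\[
D_i=\holim\bigl(\mathbf 1_{\{t_{y_i}=0\}}\to\Sph\leftarrow\mathbf 1_{\{t_{y'_i}=0\}}\bigr),\qquad D=D_1\wedge\dots\wedge D_d.
\]
So $D_i$ is pulled back from the cartesian square with terminal vertex $\Sph$, middle vertices $0$ and initial vertex $\Sigma^{-1}\Sph$. Finite limits of spectra commute with colimits, so $\hocolim_PD\simeq\holim_F\Sigma^\infty_+P_F$. By Lemma~\ref{lem:formula},
\begin{equation}\label{eq:model}
\bigl(\hocolim_PD\to\Sph\bigr)\simeq\alpha.
\end{equation}

\subsection{The tangle of a formula}

We build a tangle $T_\alpha$ from several \emph{pieces}. A \emph{port} is a place where a band of a piece is interrupted by the tangle $I$. There is one port for each node in $\mathcal N$.
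\begin{itemize}
\item For each gate $g$ other than the root, take the closed band $N(I+R_{4-4\theta(g)}+R_0+R_0)$. The copy of $I$ is the port of $g$, and the two copies of $R_0$ are reserved for hooks.
\item For the root, take the open band $R_0+R_{-4}+R_0+R_{-4}$, with the copies of $R_0$ reserved for hooks. Its ends will be the ends of $T_\alpha$.
\item For each pair of opposed letters, take the closed band $N(I+I+R_{-1})$, which carries their two ports.
\item For each $i$, take two disks joined by the three bands $R_3+I$, $I+R_3$ and $R_{-3}$, stacked from top to bottom. We call this a \emph{pretzel piece}. It carries the ports of $y_i$ and $y_i'$.
\end{itemize}

Place the pieces at different heights over the projection plane. Move each within its own layer so that, in the diagram, the port of every node lies next to one of the reserved segments of its parent. There, in a disk meeting no other strand, put in a hook. Its band is the band of the parent, and its arcs are the two arcs of the port. Inserting $X$ in this hook amounts to replacing the port by $X$.

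We take two precautions. In the diagram, all other pieces stay on the upper side of the root. In a pretzel piece, the first port is hooked from above and the second from below, and no further strand crosses the first two bands or the region between them.

With the root capped off, each piece bounds one or two evident disks. Join each of these to one new small disk by a band $R_{2w}$, which we call a \emph{stalk}. For a gate, attach the stalk to the upper strand just before the second hook. The stalks are disjoint, meet the disks only at their ends, avoid the hook regions, and respect both precautions. This completes $T_\alpha$.

\begin{lemma}\label{lem:trivial}
The tangle $T_\alpha$ is cap-trivial, and $N(T_\alpha)$ has two components. Cutting all stalks and all hooks takes $N(T_\alpha+I)$ to an unlink, by a map which is an equivalence in degree $0$.
\end{lemma}

\begin{proof}
The link $N(T_\alpha+I)$ bounds an immersed disk, singular only where the band of a gate pierces the ports of its children. Retract the two ends of the root toward its stalk. This frees the ports of its children, whose bands can then be retracted in the same way. Continuing down the tree, we reach an embedded disk. The lower strand of the root closes up to a second component of $N(T_\alpha)$.

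After the cuts, the layers separate and each contains an unlink. Every cut splits a component, so the cuts form a connected planar cobordism. Such a cobordism takes Lee's generator to Lee's generator \cite{Ras}, and so takes $x$ to $\pm x\otimes\dots\otimes x$.
\end{proof}

So the bottom map of $N(T_\alpha+R_s)$ can be computed by making all of these cuts.

\subsection{The slope of the tangle}\label{subsec:bounds}

\begin{proposition}\label{prop:upper}
Over $\Lambda$, the map $o_1(T_\alpha)$ is null and the map $o_5(T_\alpha)$ factors through $\alpha$.
\end{proposition}

\begin{proof}
In $N(T_\alpha+R_s)$, cut and retract the stalks, and apply the map $\Hook\to\hocolim\Hook^+$ at every hook. This factors $o_s(T_\alpha)$ through
\[
\hocolim_{t\in\mathcal S^{\mathcal N}}L^+(t)^0\to\Sph,
\]
where $L^+(t)$ is the layered link in which the hook of each node $\nu$ is replaced by $\Hook^+(t_\nu)$.

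We claim that the diagram $L^+$ is the smash product of the diagrams of the pieces, compatibly with cut maps. The layers can be pulled apart by Reidemeister moves, together with moves that pass a strand over or under a disk containing $R_0\xrightarrow{u}R_4\xrightarrow{c}I$ or $R_1\xrightarrow{c}I$. These two diagrams are linear, so we need only check that such a move commutes with each arrow up to homotopy. For cut maps, both composites generate the top degree of an unlink, so they agree once the equivalences are rescaled by units. For $u$ it then follows from Lemma~\ref{lem:small}(b). This proves the claim. The bottom map therefore factors through the smash product of the degree $0$ parts of the pieces.

If $s=1$, the diagram of the root has terminal vertex $N(R_1)^0\simeq0$. So $o_1(T_\alpha)=0$.

Now let $s=5$. Suppose a gate $g$, possibly the root, has $t_g\neq0$ and has $k$ children with coordinate $1$. Its piece is then $N(R_{5-4\theta(g)+4k})$. For a $\vee$-gate, one state of the piece violates (\ref{P:gate}), and its degree $0$ part vanishes. For a $\wedge$-gate, three states do, and by Lemma~\ref{lem:sharp}(a) they form the diagram $0\leftarrow\Sph\to0$. The bottom map on this diagram lies in $\pi_1\Lambda=0$. In both cases, the bottom map of the piece factors through $\mathbf 1_A$, where $A$ is the set of states satisfying (\ref{P:gate}) at $g$.

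Likewise, the piece of an opposed pair is $N(R_1)$ in the one state violating (\ref{P:opp}). The $i$th pretzel piece is $N(R_1)$ when exactly one of its ports is filled. So its square has zero middle vertices, and its bottom map factors through the cartesian square $D_i$.

Smashing these factorizations together, $o_5(T_\alpha)$ factors through $\hocolim(\mathbf 1_P\wedge D)=\hocolim_PD$. Now apply \eqref{eq:model}.
\end{proof}

\begin{proposition}\label{prop:lower}
If $w$ is large then, over $\Lambda$, the map $\alpha$ factors through the cut map $\wt N(T_\alpha)\to\wt N(T_\alpha+I)\simeq\Sph$.
\end{proposition}

\begin{proof}
Apply the map $\hocolim\Hook^-\to\Hook$ at every hook, and restrict to $P$. This gives a map of $\mathcal A$-modules
\[
\hocolim_{t\in P}L^-(t)\to N(T_\alpha),
\]
compatible with bottom maps. We change its source in two ways.

First, both children of the root have coordinate $1$ on $P$. So the twists in the root cancel, and its lower strand is a crossingless circle. Precompose with the birth of this circle. The cut at the end of the root merges the circle back in, which undoes the birth.

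Second, consider the first two bands of a pretzel piece. They lie in a disk that misses the connectors, and there they form the square $(R_2\to I)*(R_2\to I)$. By \eqref{eq:twist}, its total cofiber is $q^4R_1*R_1$. Maps from $I$ to $R_1*R_1$ are given by a Hopf link, whose two lowest degrees are spheres, generated by $x_1x_2$ and $x_1-x_2$. (Here $x_1$ and $x_2$ are the dots on the two arcs of $I$.) The map from the terminal vertex $I$ to the total cofiber lies in the lowest degree, so it factors through $x_1\colon I\to q^2I$. Let $M$ be the fiber of $x_1$. Then $M\to I$ lifts to the pushout of the other three vertices. Since $D_i$ is also cocartesian, this lift gives a map from $M\wedge D_i$ to our square, equal to $M\to I$ at the terminal vertex.

Let $L(t)$ be $L^-(t)$ with the lower circle of the root deleted and with $M$ in each of these $d$ disks. We have produced a map
\begin{equation}\label{eq:lower}
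\hocolim_{t\in P}L(t)\wedge D(t)\to N(T_\alpha),
\end{equation}
compatible with bottom maps.

We claim that each $L(t)$ is sharp. As $M$ is an extension of $I$ and $\Sigma^{-1}q^2I$, we may replace $M$ by $I$. By Lemma~\ref{lem:sharp}(b), for large $w$ we may also cut all connectors and stalks. What is left is a split union of unlinks and of the links $N(R_{3-4\theta(g)+4k})$, one for each gate $g\in\mathcal N$ with $t_g\neq0$. (The pieces of opposed pairs are unlinks by (\ref{P:opp}).) Here $k\geq\theta(g)$ by (\ref{P:gate}), so the claim follows from Lemma~\ref{lem:sharp}(a).

The bottom maps therefore identify $L(t)^0$ with the constant diagram $\Sph$ on $P$. By \eqref{eq:model}, the source of \eqref{eq:lower} has bottom map $\alpha$, and it vanishes in negative degrees. By (\ref{K:red}), its degree $0$ part is also the lowest part of its reduction. Reducing \eqref{eq:lower} gives the result.
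\end{proof}

\subsection{Returning to the sphere}

At the prime $2$, the last subsection only gives information about homology. Taking many copies of the tangle remedies this. We now work over $\Sph$ again. Call a map $X\to Y$ \emph{$H\Z$-null} if its composite with $Y\to H\Z\wedge Y$ is null. Write $kT$ for $T+\dots+T$.

\begin{lemma}\label{lem:amplify}
Suppose $T$ has slope at most $-4$ over $H\Z$. For each $s$ and all large $k$, the map $o_3(kT)$ is a composite of $s$ maps that are $H\Z$-null.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:sharp}(b), the fiber \eqref{eq:fiber} is $\Sigma^{-1}\Sph$ for large even $a$. So the obstruction to lifting $c$ to $R_a$ is an integer, and it vanishes because it vanishes over $H\Z$. Moreover, lifts to $R_a\wedge H\Z$ are unique up to homotopy. Hence $T$ maps, compatibly with cut maps, to the pullback $Y$ of
\[
R_a\longrightarrow R_a\wedge H\Z\stackrel{u}{\longleftarrow}R_{-4}\wedge H\Z.
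\]
The evident map $R_{-4}\to Y$ splits after smashing with $H\Z$. Its cone is $C=\cone(u)\wedge\fib(\Sph\to H\Z)$. Let $B$ be the cone of $R_{-4k}\to kY$. After smashing with $H\Z$, the module $B$ is a wedge of horizontal sums of copies of $R_{-4}$ and $C$, each containing at least one $C$.

Since $\cone(u)+I\simeq0$, \eqref{eq:twist} gives $\cone(u)+R_i\simeq(\Sigma^{-1}q^2)^i\cone(u)$. The self-maps of $\cone(u)$ lie in finitely many degrees. So there is an even $b>0$ such that, for all $i$, every degree-preserving map $\cone(u)+R_i\to\cone(u)+R_{i+b}$ is null. Applying this to the last $C$ in each summand shows that $u\colon B+R_i\to B+R_{i+b}$ is $H\Z$-null. Note that $b$ does not depend on $k$.

Because $N(R_1)^0\simeq0$, the bottom map of $N(kY+R_{4k+1})$ factors through $N(B+R_{4k+1})^0$. So $o_3(kT)$ factors through $u\colon N(B+R_3)^0\to N(B+R_{4k+1})^0$. This is a composite of $s$ maps that are $H\Z$-null as soon as $4k-2\geq sb$.
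\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tangle}]
We use two results of Hopkins and Smith \cite[Theorems 9 and 3]{HS}. A finite $p$-local spectrum $V$ of type $n$ has a self-map $v$ of positive degree which is an isomorphism in $K(n)$-homology and nilpotent in $K(i)$-homology for $i\neq n$. An element in the homotopy of a $p$-local ring spectrum is nilpotent if it is nilpotent in $K(i)$-homology for all $0\leq i\leq\infty$.

Since $n\geq1$, the spectrum $V$ is $p$-torsion, and so is a finite spectrum. Let $V^\vee$ be its dual. Both $E$ and $H\Z$ are $K(n)$-acyclic. So, after replacing $v$ by a power, $v$ vanishes in the homotopy of $E\wedge V^\vee\wedge V$ and of $H\Z\wedge V^\vee\wedge V$. Let $\alpha\colon\Sigma^{|v|}V\wedge V^\vee\to\Sph$ be the adjoint of $v$. Then $\alpha$ is onto in $K(n)$-homology, and its composites with the units of $E$ and $H\Z$ are null.

By Proposition~\ref{prop:upper} and Lemma~\ref{lem:obstruction}, $T_\alpha$ has slope at most $0$ over $\Sph[\frac12]$, and slope at most $-4$ over $E$ and over $H\Z$. Take $w$ large, and let $T=kT_\alpha$, with $k$ given by Lemma~\ref{lem:amplify} for $s=m+2$. Part (b) follows from Proposition~\ref{prop:lower} and $k$ applications of Lemma~\ref{lem:onto}.

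For (a), slopes add, so $T$ has slope at most $-2$ over $E$. A map to an $H\Z$-module vanishes when precomposed with an $H\Z$-null map, and $\tau_{\leq m}\Sph$ is an extension of $m+1$ such modules. So $o_3(T)$ vanishes in $\tau_{\leq m}\Sph$, and Lemma~\ref{lem:obstruction} applies. It also applies to $Z=\cone(o_3(T))$. Write $o_3(T)=g\circ f$ with $f$ and $g$ both $H\Z$-null. The extension of comodules given by $H_*(Z;\F_\ell)$ is the pullback, along $f_*=0$, of the extension given by $\cone(g)$. Hence it splits.
\end{proof}

\section{The Khovanov homotopy type of four Montesinos knots}\label{sec:montesinos}

It remains to understand the two closures of Subsection~\ref{subsec:closures} when $T$ is $R_{-2}$ or $R_0$. Adding fractions gives
\[
\det L_{a,b}(R_s)=9\,|9s+9-a-b|.
\]
A \emph{diagonal} is a value of $\delta=j-2i$. A link is \emph{thin} if its reduced Khovanov homology is free and lies on one diagonal; its rank is then the determinant.

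\begin{proposition}\label{prop:far}
For $T=R_{-2}$, the maps $\pi$ and $\pi'$ of \eqref{eq:pi} are split surjections of $\mathcal A$-modules, and their fibers are equivalent.
\end{proposition}

\begin{proof}
The knot $L_{1,1}$ is two-bridge, of determinant $99$. Raising $a$ or $b$ by one adds $9=\det 6_1$ to the determinant. So $L_{2,1}$, $L_{3,1}$, $L_{1,2}$ and $L_{1,3}$ are quasi-alternating, and hence thin \cite{MO}. The crossings we resolve are positive, since their $1$-resolutions are knots. The reduced skein sequences are short exact because the ranks add. In each of them, the homology of $6_1$ is shifted by $(i+1,3i+2)$ for some $i$, and $i$ is determined by the need to land on the common diagonal. So $L_{3,1}$ and $L_{1,3}$ have the same bigraded reduced homology, and both surject onto that of $L_{1,1}$.

Consider Bar-Natan's complex of a based knot \cite{BN}. It is a complex over $\Z[G]$, from which the Khovanov complex over $\Z[x]/x^2$ is obtained by setting $G=2x$ \cite{Naot}. For a thin knot it is homotopy equivalent to $\wt\Kh\otimes\Z[G]$ with a differential $G\partial$, and the homology of $\partial$ is $\Z$, generated by Lee's class. The maps $\pi$ and $\pi'$ project onto oriented resolutions, so they preserve Lee's class. They are therefore surjective quasi-isomorphisms of the complexes $(\wt\Kh,\partial)$. It follows that they split, with kernels that are acyclic complexes of free abelian groups. The two kernels have the same ranks, so they are isomorphic. Thus there are $\Z[x]/x^2$-linear chain maps giving sections of $\pi$ and $\pi'$, and one giving a homotopy equivalence $L_{3,1}\to L_{1,3}$ over $L_{1,1}$.

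By (\ref{K:dual}), each of these chain maps is a homology class, in a single degree, of a connected sum of two thin knots. That degree has homology in two adjacent dimensions only, so the Hurewicz map is onto. Hence the chain maps lift to maps of $\mathcal A$-modules, and Whitehead's theorem completes the proof.
\end{proof}

\begin{proposition}\label{prop:near}
For $p$ odd and $n\geq1$,
\[
\dim K(n)_*\wt L_{3,1}(R_0)\leq45<\dim K(n)_*\wt L_{1,3}(R_0).
\]
\end{proposition}

\begin{proof}
Moving the vertical twists onto the rational part, we find
\[
L_{3,1}(R_0)=N(R_{-1/3}+R_{1/3}+R_{5/24}),\qquad L_{1,3}(R_0)=W(\tfrac{11}{24}),
\]
where $W(s)=N(R_{1/3}+R_{1/3}+R_{-s})$. Both have determinant $45$. Homology will be reduced, with $\F_p$ coefficients. Recall that two Farey neighbors and their mediant form a skein triple.

The pretzel knots $N(R_{-1/3}+R_{1/3}+R_{1/k})$ for $k=4,5$ are thin, of rank $9$ \cite{Sta}. The first knot is built by skein triples from one copy of the former and four of the latter. So its homology has rank at most $45$, and so does its $K(n)$-homology.

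For the second knot we use three entries from the tables \cite{KAT}, up to mirroring.
\begin{itemize}
\item $W(\frac12)=8_{19}$ has ranks $4$ and $1$ on two adjacent diagonals $\delta_0$ and $\delta_1$.
\item $W(\frac13)=9_{46}$ has rank $9$ on one diagonal $\delta'$.
\item $W(\frac37)=\text{K}11n138$ has determinant $15$ and occupies exactly two adjacent diagonals.
\end{itemize}
The shift in \eqref{eq:twist} preserves $\delta$. So we can normalize $\delta$ on all $W(s)$ with $\frac13\leq s\leq\frac12$ in such a way that each mediant is an extension of its two neighbors, with no shift in $\delta$. Connecting maps lower $\delta$ by $2$.

The knot $W(\frac37)$ is built from $W(\frac13)$ and two copies of $W(\frac12)$. Since $15=9+2(4-1)$, we have $\delta'\equiv\delta_0\pmod 4$. Homology survives on both $\delta'$ and $\delta_0$, as the diagonal $\delta_1$ has total rank only $2$. Hence $\delta'=\delta_0$, and $W(\frac37)$ occupies exactly $\delta_0$ and $\delta_1$.

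If two neighbors both occupy exactly these diagonals, then so does their mediant: the upper diagonal of the subcomplex and the lower diagonal of the quotient survive. Since $\frac37<\frac{11}{24}<\frac12$, this applies inductively to $W(\frac{11}{24})$. Its rank therefore exceeds its determinant. Each degree has homology in at most two adjacent dimensions, so the Atiyah--Hirzebruch spectral sequence for $K(n)$ collapses.
\end{proof}

\section{Telling the knots apart}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $T$ be as in Theorem~\ref{thm:tangle}, and put $L=L_{3,1}(T)$, $L'=L_{1,3}(T)$ and $L''=L_{1,1}(T)$. These are knots, because $T$ connects its ends as $R_0$ does.

We first show that, for any knot $J$, the spectra of $L\#J$ and $L'\#J$ agree in the senses of (1) and (2). Let $F$ be the common fiber from Proposition~\ref{prop:far}, tensored over $\mathcal A$ with $J$. Suppose $T$ has slope at most $-2$ over $Z$. The map $\pi$, together with a lift $T\to R_{-2}\wedge Z$ followed by the retraction onto $F$, gives a map
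\begin{equation}\label{eq:split}
L\#J\longrightarrow(L''\#J)\vee(F\wedge Z).
\end{equation}
By Subsection~\ref{subsec:closures}, the fiber of $\pi$ is an extension of two pieces that depend only on $T+I$. On each of them, the map to $F\wedge Z$ is $\mathrm{id}\wedge\iota$.

If $Z$ is one of the ring spectra $E$, $\tau_{\leq m}\Sph$ or $H\Z$, it follows that \eqref{eq:split} induces an equivalence of $Z$-modules
\[
Z\wedge(L\#J)\simeq Z\wedge\bigl((L''\#J)\vee F\bigr).
\]
If $Z$ is the last spectrum of Theorem~\ref{thm:tangle}(a), compose with a comodule retraction $H_*(Z;\F_\ell)\to\F_\ell$. This gives an isomorphism of comodules
\[
H_*(L\#J;\F_\ell)\cong H_*\bigl((L''\#J)\vee F;\F_\ell\bigr).
\]
The same statements hold for $L'$, with the same right-hand sides.

Next we compare $K(n)$-homology, with $2$ inverted. Let $e$ be as in Theorem~\ref{thm:tangle}(b). Since $\fib(e)+I\simeq0$, the maps $\pi$ and $\pi'$ are equivalences for the module $\fib(e)$. The surjectivity in Theorem~\ref{thm:tangle}(b) then gives
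\[
\dim K(n)_*\wt L=\dim K(n)_*\wt L_{1,1}(\fib(e))+\dim K(n)_*\wt L_{3,1}(R_0),
\]
and similarly for $L'$. By Proposition~\ref{prop:near}, the dimensions $\rho$ and $\rho'$ for $\wt L$ and $\wt L'$ satisfy $\rho<\rho'$.

Finally we pass to unreduced spectra. For $1\leq i\leq r$, let $J_i$ be the connected sum of $ik$ copies of $L'$ and $(r-i)k$ copies of $L$. Exchanging summands one at a time shows that the $J_i$ agree in the senses of (1) and (2). By the K\"unneth theorem, $\dim K(n)_*\wt J_i=\rho^{rk}(\rho'/\rho)^{ik}$. The cofiber sequence in (\ref{K:red}) shows that $\dim K(n)_*J_i$ is at most twice this number. By induction on the degree, it also shows that each degree of $K(n)_*\wt J_i$ has dimension at most $\dim K(n)_*J_i$. The number of nonzero degrees grows at most linearly in $k$. So for large $k$ the numbers $\dim K(n)_*J_i$ are distinct. We take $K_i$ to be the mirror of $J_i$.
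\end{proof}

We end with two questions. The knots above agree at the prime $2$ in the senses of Theorem~\ref{thm:main}, but the obstruction in Remark~\ref{rem:two} kept us from using that prime to separate them.

\begin{question}
Does Theorem~\ref{thm:main} hold for $p=2$, and without the assumption $\frac12\in\pi_0E$?
\end{question}

Morava $K$-theories also miss all tensor-nilpotent maps, which suggests going further.

\begin{question}
Are there knots whose Khovanov spectra are inequivalent, but which have the same Steenrod operations and become equivalent after smashing with $MU$?
\end{question}

\end{document}
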